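\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand\finbox{~\hfill$\Box$}
\def \Inte{{\rm Int\,}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Minimal partitions of thin tori by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Helffer and Hoffmann-Ostenhof that the spectral minimal $k$-partition of a thin flat torus consists of $k$ equal strips. The proof does not depend on the parity of $k$, and for $k$ odd it doubles their range of widths.
\end{abstract}

\section{Introduction}\label{s1}
Let $b>0$ and let $T(1,b)=(\mathbb R/\mathbb Z)\times(\mathbb R/b\mathbb Z)$ be the flat torus, with coordinates $(x,y)$. Fix an integer $k\geq2$. As in \cite{HHOT,HHO1}, a $k$-partition is a family $\mathcal D=(D_1,\dots,D_k)$ of disjoint nonempty open sets. We put
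\begin{equation}
\Lambda_k(\mathcal D)=\max_i\lambda(D_i)\,,\qquad \mathfrak L_k(T(1,b))=\inf_{\mathcal D}\Lambda_k(\mathcal D)\,,
\end{equation}
where $\lambda(D)$ is the minimum of the Rayleigh quotient on $H^1_0(D)$. The partition is minimal if it attains the infimum. The natural candidate is formed by the strips
\begin{equation}\label{strips}
S_i=\Big(\frac{i-1}{k},\frac ik\Big)\times(\mathbb R/b\mathbb Z)\,,\qquad i=1,\dots,k\,,
\end{equation}
for which $\lambda(S_i)=k^2\pi^2$. We prove the following.

\begin{theorem}\label{main}~\\
If $b\leq 2/k$, then $\mathfrak L_k(T(1,b))=k^2\pi^2$. If $b<2/k$, the strips are the only minimal $k$-partition, up to translation, relabeling and sets of zero capacity.
\end{theorem}

Sets of zero capacity are invisible to $\lambda$. For the strong partitions of \cite{HHO1}, which satisfy $\Inte(\overline{D_i})=D_i$, we obtain exactly $D_i=S_i$.

The idea is to average the ground states of the $D_i$ in $y$. The averages overlap, but after subtracting from each one the sum of the others and taking positive parts, we get disjointly supported functions on a circle. There the problem is easy.

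\begin{remark}~\\
Theorem \ref{main} contains the main theorem of Helffer and Hoffmann-Ostenhof \cite[Theorem 1.1]{HHO1}, which assumes $b<2/k$ for $k$ even and $b<1/k$ for $k$ odd. Their proof combines the existence and regularity theory of minimal partitions, Steiner symmetrization, Euler's formula, the classification of simple closed curves on the torus, and Courant sharpness on a fourfold covering. None of these is used below.

By refining that proof, Bonnaillie-No\"el and L\'ena \cite{BL} went slightly beyond $1/k$ for $k$ odd, and L\'ena \cite{Le} reached $1/\sqrt{k^2-1/8}$. The value $2/k$ is optimal for $k$ even \cite{HHO1}. For $k$ odd, the strips are not minimal when $b>2/\sqrt{k^2-1}$, and this is conjectured to be the exact threshold \cite{BL}. We do not settle the remaining interval.
\end{remark}

\begin{remark}~\\
Several ingredients come from earlier work. The differences $u_i-\sum_{j\neq i}u_j$ were used by Conti, Terracini and Verzini \cite{CTV}. Disjointly supported functions can be viewed as one map into a tree, as in Caffarelli and Lin \cite{CL}, and our average is the barycenter of that map. Inequality \eqref{ineqy} is a version of the result of Izeki and Nayatani \cite{IN} that tree-valued maps have the same spectral gap as real functions. Its proof by closing a polygon is the one presented in \cite[Proposition 48]{Pa}. Sundqvist \cite{Su} also reduces an equality case, on the disk, to Poincar\'e's inequality on a circle; his lower bound comes from the three-partition theorem for the sphere. What we add is the use of the barycenter to remove one variable, together with the choice of weights in Section \ref{s4}.
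\end{remark}

\section{Reminder on one-dimensional inequalities}\label{s2}
Write $\av{w}=\frac1b\int_0^b w\,dy$ for the mean in $y$. We use two classical inequalities, both immediate from Fourier series. Wirtinger's inequality states that, for complex-valued $w\in H^1(\mathbb R/b\mathbb Z)$,
\begin{equation}\label{wirt}
\av{|w|^2}\leq|\av{w}|^2+\frac{b^2}{4\pi^2}\,\av{|\pa_yw|^2}\,.
\end{equation}
Poincar\'e's inequality states that, on an interval $I$ of length at most $\ell$,
\begin{equation}\label{poinc}
\int_I g'^2\geq\frac{\pi^2}{\ell^2}\int_I g^2\qquad\mbox{for } g\in H^1_0(I)\,.
\end{equation}
All norms are $L^2$ norms. On the torus we take the measure $dx\,dy/b$, so that $\|u\|^2=\int_0^1\av{|u|^2}\,dx$.

A family $(u_1,\dots,u_k)$ of nonnegative $H^1$ functions is called {\bf segregated} if $u_iu_j=0$ a.e.\ for $i\neq j$. The gradient of an $H^1$ function vanishes a.e.\ on its zero set. Hence, for a segregated family and complex numbers $z_i$ of modulus one, the function $w=\sum_i z_iu_i$ satisfies
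\begin{equation}\label{phases}
|w|^2=\sum_i u_i^2\,,\qquad |\pa w|^2=\sum_i(\pa u_i)^2
\end{equation}
for each partial derivative $\pa$, outside a null set independent of the $z_i$.

\begin{lemma}\label{circle}~\\
Let $(g_1,\dots,g_k)$ be a segregated family on $\mathbb R/\mathbb Z$ whose members all have the same norm $N$. Then
\begin{equation}
\sum_i\|g_i'\|^2\geq k^2\pi^2\sum_i\|g_i\|^2\,.
\end{equation}
If equality holds and $N>0$, the sets $\{g_i>0\}$ are disjoint arcs of length $1/k$.
\end{lemma}
{\bf Proof.}\\
We may assume $N>0$. The $g_i$ are continuous, so the sets $\{g_i>0\}$ are open, nonempty and disjoint. As $k\geq2$, each is a union of arcs at whose ends $g_i$ vanishes. Let $\ell_i$ be the length of its longest arc, so that $\sum_i\ell_i\leq1$. By \eqref{poinc} on each arc and the convexity of $t\mapsto t^{-2}$,
$$
\sum_i\|g_i'\|^2\geq\pi^2N^2\sum_i\ell_i^{-2}\geq\pi^2N^2k^3\,.
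$$
Equality forces $\ell_i=1/k$ for all $i$, which leaves no room for other arcs.\finbox

\section{Averaging argument}\label{s3}
For a segregated family $(u_1,\dots,u_k)$ on $T(1,b)$, define functions of $x$ by
\begin{equation}\label{defg}
m_i=\av{u_i}\,,\qquad g_i=\Big(m_i-\sum_{j\neq i}m_j\Big)_+\,.
\end{equation}
They belong to $H^1(\mathbb R/\mathbb Z)$, and $m_i'=\av{\pa_xu_i}$.

\begin{proposition}\label{average}~\\
The family $(g_1,\dots,g_k)$ is segregated and, for almost every $x$,
\begin{align}
\sum_i g_i'^2&\leq\sum_i\av{(\pa_xu_i)^2}\,,\label{ineqx}\\
\sum_i\av{u_i^2}&\leq\sum_i g_i^2+\frac{b^2}{4\pi^2}\sum_i\av{(\pa_yu_i)^2}\,.\label{ineqy}
\end{align}
\end{proposition}
{\bf Proof.}\\
Let $s=\sum_jm_j$. Then $g_i>0$ exactly where $m_i>s/2$. At a given point this holds for at most one index, which proves the first assertion.

For almost every $x$, the slices $u_j(x,\cdot)$ are in $H^1$, the identities \eqref{phases} hold for a.e.\ $y$, and $g_j'(x)=0$ whenever $g_j(x)=0$. Fix such an $x$. There are two cases.

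\medskip\noindent
{\it Some $g_i(x)$ is positive.} Take $w=u_i-\sum_{j\neq i}u_j$. Then $g_i=\av{w}$ and $g_i'=\av{\pa_xw}$ at $x$, while the other $g_j$ and $g_j'$ vanish. By \eqref{phases}, inequality \eqref{ineqx} is the Cauchy--Schwarz inequality $\av{\pa_xw}^2\leq\av{(\pa_xw)^2}$, and \eqref{ineqy} is \eqref{wirt}.

\medskip\noindent
{\it All the $g_i(x)$ vanish.} Then \eqref{ineqx} is trivial, and $m_j\leq s/2$ at $x$ for every $j$. Let $p$ be the first index with $m_1+\dots+m_p\geq s/2$. The three numbers
$$
\sum_{j<p}m_j\,,\qquad m_p\,,\qquad\sum_{j>p}m_j
$$
have sum $s$ and are at most $s/2$. They are therefore the side lengths of a triangle in $\mathbb C$, possibly degenerate. The directions of its oriented sides give numbers $z_j$ of modulus one with $\sum_jz_jm_j(x)=0$. Thus $w=\sum_jz_ju_j(x,\cdot)$ has mean zero, and \eqref{ineqy} follows again from \eqref{wirt} and \eqref{phases}.\finbox

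\section{Choice of the weights}\label{s4}
Lemma \ref{circle} requires the $g_i$ to have equal norms. We arrange this by multiplying each ground state by a constant.

\begin{lemma}\label{weights}~\\
Let $f_1,\dots,f_k$ be nonnegative functions in $L^2(\mathbb R/\mathbb Z)$. There exist $c_1,\dots,c_k\geq0$ with sum $1$ such that the $k$ numbers
$$
N_i(c)=\Big\|\Big(c_if_i-\sum_{j\neq i}c_jf_j\Big)_+\Big\|
$$
are equal.
\end{lemma}
{\bf Proof.}\\
On $[0,\infty)^k$, each $N_i$ is continuous, homogeneous of degree one, and nonincreasing in $c_j$ for $j\neq i$. Let $c$ minimize $\max_iN_i$ on the simplex $\sum_ic_i=1$, and let $N$ be the minimum. Suppose that $N_j(c)<N$ for some $j$, and increase $c_j$ by a small $\varepsilon>0$. Then $N_j$ stays below $N$ and the other $N_i$ do not increase. Dividing by $1+\varepsilon$ gives a point of the simplex where $\max_iN_i\leq N/(1+\varepsilon)<N$, a contradiction.\finbox

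\section{End of the proof of the main theorem}\label{s5}
Let $\mathcal D$ be any $k$-partition. Let $\varphi_i\in H^1_0(D_i)$ be a nonnegative ground state of $D_i$, extended by zero. Apply Lemma \ref{weights} to $f_i=\av{\varphi_i}$ and put $u_i=c_i\varphi_i$. The $u_i$ are segregated and not all zero, and the functions $g_i$ of \eqref{defg} have equal norms.

We use in turn \eqref{ineqy}, Lemma \ref{circle}, \eqref{ineqx} and $\|\nabla u_i\|^2\leq\Lambda_k(\mathcal D)\|u_i\|^2$. With $Y=\sum_i\|\pa_yu_i\|^2$, this gives
\begin{equation}\label{chain}
\begin{aligned}
k^2\pi^2\sum_i\|u_i\|^2&\leq k^2\pi^2\sum_i\|g_i\|^2+\frac{k^2b^2}{4}\,Y\\
&\leq\sum_i\|g_i'\|^2+\frac{k^2b^2}{4}\,Y\\
&\leq\sum_i\|\pa_xu_i\|^2+\frac{k^2b^2}{4}\,Y\\
&\leq\Lambda_k(\mathcal D)\sum_i\|u_i\|^2-\Big(1-\frac{k^2b^2}{4}\Big)Y\,.
\end{aligned}
\end{equation}
Hence $\Lambda_k(\mathcal D)\geq k^2\pi^2$ when $b\leq2/k$. The strips attain this value, so the first assertion is proved.

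\paragraph{Uniqueness.}
Suppose that $b<2/k$ and $\Lambda_k(\mathcal D)=k^2\pi^2$. Then $Y=0$, and equality holds throughout \eqref{chain}. The $u_i$ depend only on $x$ and are segregated, so $u_i=m_i=g_i$. In particular, the common norm of the $g_i$ is positive. By the equality case of Lemma \ref{circle}, after a translation and a relabeling, $u_i$ is continuous with $\{u_i>0\}=S_i$.

Since $u_i\in H^1_0(D_i)$, the set $S_i\setminus D_i$ has measure zero. For $j\neq i$, the open set $D_i\cap S_j$ lies in $S_j\setminus D_j$, so it is empty. Being open, $D_i$ also avoids $\overline{S_j}$. Therefore $D_i\subset S_i$ and $\Inte(\overline{D_i})=S_i$, which gives $D_i=S_i$ for a strong partition. In general, a continuous function in $H^1_0(D_i)$ vanishes outside $D_i$ except on a set of zero capacity \cite[Section 3.3]{HP}. So $S_i\setminus D_i$ has zero capacity.\finbox

\section{More on the method: annuli and the disk}\label{s6}
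This section is not needed for Theorem \ref{main}. It treats thin annuli with Dirichlet conditions, a case left open in \cite[Remark 1.2]{HHO1} for $k$ odd.

For $0\leq\rho<1$, let $A_\rho=\{\rho<r<1\}$ in polar coordinates $(r,\theta)$. Let $E$ be the ground state energy of a sector of $A_\rho$ of opening $2\pi/k$, and let $E'$ be the second Dirichlet eigenvalue of $A_\rho$ on radial functions.

\begin{proposition}\label{annulus}~\\
If $E\leq E'$, then $\mathfrak L_k(A_\rho)=E$, so the partition into $k$ equal sectors is minimal.
\end{proposition}
{\bf Proof.}\\
Let $\phi(r)>0$ be the radial factor of the ground state of the sector, normalized by $\int_\rho^1\phi^2\,dr/r=1$. Put
$$
[f]=\int_\rho^1f\phi\,\frac{dr}{r}\,,\qquad q(f)=\int_\rho^1\big(|f'|^2-E|f|^2\big)\,r\,dr\,.
$$
Let $f$ be real and Lipschitz, with compact support in $(\rho,1)$. The equation $-(r\phi')'-Er\phi=-\frac{k^2}{4r}\phi$ gives $q(f,\phi)=-\frac{k^2}{4}[f]$ and $q(\phi)=-\frac{k^2}{4}$. Thus $f-[f]\phi$ is $q$-orthogonal to $\phi$. Since $E\leq E'$, the form $q$ is not negative definite on any plane, so $q(f-[f]\phi)\geq0$. Together with the Cauchy--Schwarz inequality, this yields
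\begin{equation}\label{radial}
q(f)\geq-\frac{k^2}{4}\,\big|[f]\big|^2\,,\qquad\big|[f]\big|^2\leq\int_\rho^1|f|^2\,\frac{dr}{r}\,.
\end{equation}
Both inequalities extend to complex $f$ by adding real and imaginary parts.

Suppose that $\Lambda_k(\mathcal D)<E$. Choose nonnegative Lipschitz functions $\varphi_i$ with compact support in $D_i$ and Rayleigh quotient below $E$. Define $u_i=c_i\varphi_i$ and $g_i(\theta)$ as before, with $[\,\cdot\,]$ in place of $\av{\cdot}$. Applying \eqref{radial} to the functions $w$ and $\pa_\theta w$ from the two cases of Proposition \ref{average}, we get, for a.e.\ $\theta$,
$$
\sum_iq(u_i)\geq-\frac{k^2}{4}\sum_ig_i^2\,,\qquad\sum_i\int_\rho^1(\pa_\theta u_i)^2\,\frac{dr}{r}\geq\sum_ig_i'^2\,.
$$
Add these, integrate in $\theta$, and use Lemma \ref{circle} rescaled to a circle of length $2\pi$:
$$
\sum_i\int_{A_\rho}\big(|\nabla u_i|^2-Eu_i^2\big)\geq\sum_i\int_0^{2\pi}\Big(g_i'^2-\frac{k^2}{4}g_i^2\Big)d\theta\geq0\,.
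$$
The left side is negative by the choice of the $\varphi_i$, a contradiction.\finbox

\begin{remark}~\\
For $\rho>0$, the substitution $f=r^{-1/2}h$ gives
$$
E\leq\frac{\pi^2}{(1-\rho)^2}+\frac{k^2-1}{4\rho^2}\,,\qquad E'\geq\frac{4\pi^2}{(1-\rho)^2}-\frac{1}{4\rho^2}\,.
$$
So Proposition \ref{annulus} applies whenever $k(1-\rho)\leq2\sqrt3\,\pi\rho$.

For $\rho=0$, removing the center changes no eigenvalue, and the condition reads $j_{k/2,1}\leq j_{0,2}$ in terms of Bessel zeros. It holds for $k=3$, since $j_{3/2,1}\approx4.49$ and $j_{0,2}\approx5.52$. This gives another proof that three equal sectors form a minimal partition of the disk, a theorem of Sundqvist \cite{Su}, whose proof also uses the measure $\phi^2\,dr/r$.
\end{remark}

\end{document}
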